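\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\pcf}{pcf}
\newcommand{\Nt}{\mathrm{Nt}}
\newcommand{\om}{\omega}
\newcommand{\al}{\aleph}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcP}{\mathcal{P}}

\title{Sparse covering families without PCF theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kojman, Milovich and Spadaro proved in ZFC that $\al_\om$ carries an
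$(\al_4,\al_1)$-sparse covering family of countable sets, and deduced that
the Noetherian type of $(2^{\al_\om})_\delta$ is at most $\al_4$. Their proof
rests on Shelah's theorem $\cov(\al_\om,\al_0)=\max\pcf\{\al_n:n<\om\}$.

We give a short proof from first principles. In Section 2 we build a sequence
of $\cov(\al_\om,\al_0)$ functions by a recursion with two pointwise rules.
In Section 3 we show that their ranges are sparse. No theorem of PCF theory
and no assumption on the continuum is used.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns covering families of countable sets in which no countable
set has many subsets, and the topological invariant that such families control.

\begin{definition}
Let $\kappa$, $\mu$ and $\theta$ be infinite cardinals.
\begin{enumerate}
\item A family $\mcF\subseteq[\theta]^\kappa$ is \emph{cofinal}, or
\emph{covering}, if each set in $[\theta]^\kappa$ has a superset in $\mcF$.
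We write $\cov(\theta,\kappa)$ for the minimum size of such a family.
\item \cite{KMS} A family is \emph{$(\mu,\kappa)$-sparse} if the union of any
$\mu$ of its members has at least $\kappa$ elements.
\end{enumerate}
\end{definition}

\begin{definition} \cite{P}
The \emph{Noetherian type} $\Nt(X)$ of a space $X$ is the first infinite
cardinal $\kappa$ such that, in some base of $X$, each member lies in fewer
than $\kappa$ members.
\end{definition}

We write $(2^{\al_\om})_\delta$ for the Cantor cube $2^{\al_\om}$ with the
topology generated by its $G_\delta$ sets.

\subsection{Background and statement of results}

We give a new proof of the following theorem and its corollary.

\begin{theorem}[Kojman, Milovich and Spadaro \cite{KMS}]\label{main}
Some cofinal $\mcF\subseteq[\al_\om]^{\al_0}$ has at most $\al_3$ members
inside each countable set. Any such $\mcF$ is $(\al_\nu,\al_\nu)$-sparse
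whenever $4\le\nu\le\om$.
\end{theorem}

\begin{corollary}[\cite{KMS}]\label{nt}
$\Nt((2^{\al_\om})_\delta)\le\al_4$.
\end{corollary}

The proof in \cite{KMS} starts from a scale of length $\cov(\al_\om,\al_0)$.
It thins the scale along one chain of elementary submodels, finds flat
subsequences by means of a second chain and club guessing, as in \cite{Sh420},
and then appeals to the theory of exact upper bounds. A shorter route, also
pointed out in \cite{KMS}, goes through Lemmas 2.12 and 2.19 of Abraham and
Magidor \cite{AM}; see also \cite[footnote 5]{SV} and \cite{Sh1008}. Both
routes obtain the scale from Shelah's theorem \cite{S} that
\begin{equation}\label{covpcf}
\cov(\al_\om,\al_0)=\max\pcf\{\al_n:n<\om\}.
\end{equation}
The standard proof of \eqref{covpcf} in turn develops the ideals
$J_{<\lambda}$, universal sequences and generators.

All of this machinery can be left out, because sparseness requires much less
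than a scale. We need the functions to be pointwise bounded along certain
clubs, and we need any three of them to increase at some coordinate. We
construct the functions without reference to an ideal or a filter
(Lemma~\ref{construction}), and the definition of $\cov(\al_\om,\al_0)$ then
forces any finitely many of them to increase at some coordinate
(Proposition~\ref{increasing}). As far as we know, this argument is new. It
occupies Section~2 and takes the place of \eqref{covpcf}. Section~3 derives
sparseness by comparing values at a single coordinate, with no use of flatness,
exact upper bounds or elementary submodels.

Several of the individual devices are Shelah's \cite{S,Sh420}, and are
explained in \cite{AM}: the $\om_1$-step iteration in
Lemma~\ref{construction}, the recovery of a model from cofinal subsets of its
traces on the $\om_n$, and the guessing of clubs in Lemma~\ref{guess}.
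Proposition~\ref{sparse} is a pointwise form of the argument of
\cite[Lemma 2.19]{AM} and \cite{KMS}.

Two recent papers have related aims. Golshani \cite{G} proves Shelah's bounds
on $\al_\om^{\al_0}$ by working with pointwise orders instead of the theorems
of PCF theory. He assumes $2^{\al_0}<\al_\om$, a hypothesis that is not
available here. Eisworth \cite{E} gives a direct proof of the cov versus pp
theorem, which concerns covering by unions of fewer than $\sigma$ sets for
uncountable $\sigma$; his proof uses PCF generators.

\section{A long sequence of functions}

\subsection{Notation}

Apart from the basic properties of clubs and elementary submodels, we need
only the following well-known inequality:
\begin{equation}\label{covn}
\cov(\al_m,\al_k)\le\al_m\qquad(k\le m<\om).
\end{equation}
It is trivial for $m=k$. For the inductive step, note that each member of
$[\om_{m+1}]^{\al_k}$ lies in one of $\al_{m+1}$ initial segments of size
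$\al_m$.

Put
\[
\lambda=\cov(\al_\om,\al_0)\qquad\text{and}\qquad
\Pi=\prod_{4\le n<\om}\om_n .
\]
Clearly $\lambda\ge\al_\om$. The letter $n$ always ranges over the integers
$\ge4$, and $f<g$ means that $f(n)<g(n)$ for every $n$. Any $\al_3$ members of
$\Pi$ have a strict upper bound in $\Pi$.

For $\alpha<\lambda$ with $\cf(\alpha)\le\om_3$, fix a closed cofinal set
$C_\alpha\subseteq\alpha$ of order type $\cf(\alpha)$. In particular,
$C_0=\varnothing$ and $C_{\beta+1}=\{\beta\}$. For the remaining
$\alpha<\lambda$ let $C_\alpha=\varnothing$.

\subsection{The construction}

\begin{lemma}\label{construction}
There is a sequence $\langle f_\alpha:\alpha<\lambda\rangle$ in $\Pi$ such that
for every $\alpha<\lambda$:
\begin{enumerate}
\item[(a)] If $\cf(\alpha)\le\om_3$, then $f_\gamma<f_\alpha$ for all
$\gamma\in C_\alpha$.
\item[(b)] If $\cf(\alpha)>\om_3$, then for every $g\in\Pi$ there are
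unboundedly many $\beta<\alpha$ such that
\[
\forall n\ \bigl(f_\beta(n)<g(n)\ \Longrightarrow\
f_\beta(n)<f_\alpha(n)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $f_\alpha$ by recursion. In case (a), take any strict upper bound.

In case (b), suppose that no $f\in\Pi$ can serve as $f_\alpha$. Then for each
$f\in\Pi$ there is $g\in\Pi$ such that all sufficiently large $\beta<\alpha$
satisfy $f(n)\le f_\beta(n)<g(n)$ for some $n$. Any larger $g$ has the same
property. So we can build a $<$-increasing sequence
$\langle g_i:i<\om_1\rangle$ in $\Pi$ in which $g_{i+1}$ is such a function
for $f=g_i$. As $\cf(\alpha)>\om_1$, a single $\beta<\alpha$ is large enough
for every $i$. Choose $n_i$ with
\[
g_i(n_i)\le f_\beta(n_i)<g_{i+1}(n_i).
\]
For a fixed $n$ the intervals $[g_i(n),g_{i+1}(n))$ are pairwise disjoint.
Hence $i\mapsto n_i$ maps $\om_1$ injectively into $\om$, which is absurd.
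\end{proof}

Fix such a sequence for the rest of the paper.

\begin{proposition}\label{increasing}
For every finite $a\subseteq\lambda$ there is $n$ such that
$\alpha\mapsto f_\alpha(n)$ is strictly increasing on $a$.
\end{proposition}

\begin{proof}
Take $\theta<\lambda$ with $a\subseteq\theta$, and fix bijections
$e_\xi\colon|\xi|\to\xi$ for $\xi<\om_\om$. For each finite
$s\subseteq\theta$, let $X_s\subseteq\om_\om$ be the closure of
\[
\om_3\cup\{f_\gamma(n):\eta\in s,\ \gamma\in C_\eta,\ 4\le n<\om\}
\]
under the partial operation $(\xi,\nu)\mapsto e_\xi(\nu)$. Each $X_s$ has size
$\al_3$. By \eqref{covn}, some family of at most $|\theta|+\al_3<\lambda$
countable sets covers all countable subsets of all the $X_s$. By the definition
of $\lambda$, there is therefore a countable $x\subseteq\om_\om$ that is
contained in no $X_s$.

For a large regular $\Omega$, let $\langle N_i:i<\om_1\rangle$ be a continuous
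increasing chain of countable elementary submodels of $H(\Omega)$ with
$N_i\in N_{i+1}$, such that $N_0$ contains $a$, $x$ and the sequences
$\bar f$, $\bar C$, $\bar e$. Let $N$ be its union, so $a\cup x\subseteq N$.
For finite $s\subseteq\theta$, put
\[
B_s=\{n: X_s\cap N\cap\om_n\subseteq\zeta\text{ for some }
\zeta\in N\cap\om_n\}.
\]

Each $B_s$ is nonempty. Indeed, since $x\not\subseteq X_s$, there is a least
$\zeta\in(N\cap\om_\om)\setminus X_s$, and $\om_{n-1}\le\zeta<\om_n$ for some
$n\ge4$. Suppose that $\xi\in X_s\cap N\cap\om_n$ and $\xi>\zeta$. Then
$\nu=e_\xi^{-1}(\zeta)$ lies in $N\cap\om_{n-1}$, so $\nu\in X_s$ by the
minimality of $\zeta$. This gives $\zeta=e_\xi(\nu)\in X_s$, a contradiction.
Thus $\zeta$ witnesses $n\in B_s$.

Since $B_{s\cup t}\subseteq B_s\cap B_t$, the sets $B_s$ generate a proper
filter $U$. Write $f<_Ug$ if $\{n:f(n)<g(n)\}\in U$.

\begin{claim}
If $\beta<\alpha$ are in $N\cap\theta$, then $f_\beta<_Uf_\alpha$.
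\end{claim}

\begin{proof}
We use induction on $\alpha$. By the induction hypothesis, it is enough to find
$\beta'\in N\cap[\beta,\alpha)$ with $f_{\beta'}<_Uf_\alpha$. If
$\cf(\alpha)\le\om_3$, then $\beta'=\min(C_\alpha\setminus\beta)$ works by (a).

Suppose that $\cf(\alpha)>\om_3$, and let $\eta=\sup(N\cap\alpha)<\alpha$. The
ordinals $\sup(N_i\cap\alpha)$, for $i<\om_1$, belong to $N$ and form a club of
$\eta$ of order type $\om_1$. So $\cf(\eta)=\om_1$, and $C_\eta\cap N$ is
unbounded in $\eta$.

Some $N_i$ contains a witness $\zeta$ for each of the countably many
$n\in B_{\{\eta\}}$. Define $g(n)=\sup(N_i\cap\om_n)$; then $g\in N\cap\Pi$.
If $\gamma\in C_\eta\cap N$, then $f_\gamma(n)\in X_{\{\eta\}}\cap N\cap\om_n$
for all $n$, so $f_\gamma(n)<g(n)$ for all $n\in B_{\{\eta\}}$. Hence
$f_\gamma<_Ug$.

By (b) and elementarity, there is $\beta'\in N\cap[\beta,\alpha)$ such that
$f_{\beta'}(n)<g(n)$ always implies $f_{\beta'}(n)<f_\alpha(n)$. Pick
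$\gamma\in C_\eta\cap N$ above $\beta'$. The induction hypothesis gives
$f_{\beta'}<_Uf_\gamma<_Ug$, and therefore $f_{\beta'}<_Uf_\alpha$.
\end{proof}

By the Claim, the finitely many sets $\{n:f_\beta(n)<f_\alpha(n)\}$, for
$\beta<\alpha$ in $a$, belong to $U$. Any $n$ in their intersection is as
required.
\end{proof}

\section{Sparse families and the Noetherian type of $(2^{\al_\om})_\delta$}

\subsection{Guessing clubs}

The following weak form of Shelah's club guessing theorem is enough for our
purpose. We include its proof.

\begin{lemma}\label{guess}
There is a family $\mcG$ of at most $\al_3$ subsets of $\om_3$ such that every
club of $\om_3$ includes an uncountable member of $\mcG$.
\end{lemma}

\begin{proof}
By \eqref{covn}, fix a cofinal $\mcP\subseteq[\om_3]^{\al_1}$ of size $\al_3$.
Suppose that $\{p\cap E:p\in\mcP\}$ fails for every club $E$. Taking
intersections at limits, we obtain a decreasing sequence of clubs
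$\langle E_i:i<\om_2\rangle$ such that $E_{i+1}$ includes no uncountable set
$p\cap E_i$ with $p\in\mcP$. The intersection of all the $E_i$ is a club, so it
meets some $p\in\mcP$ in an uncountable set. But then
$\langle p\cap E_i:i<\om_2\rangle$ is strictly decreasing, although
$|p|=\al_1$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{sparse}
If $A\subseteq\lambda$ has order type $\om_4$, then
$\{f_\alpha(n):\alpha\in A\}$ is uncountable for some $n$.
\end{proposition}

\begin{proof}
Let $\delta=\sup A$, and let $\mcG$ be as in Lemma~\ref{guess}. Say that an
ordinal $\eta<\lambda$ \emph{dominates} a set $b\subseteq\lambda$ if
$f_\gamma<f_\eta$ for all $\gamma\in b$.

Define a strictly increasing continuous map $h\colon\om_3\to\delta$, starting
with $h(0)=0$. At a successor step, choose $h(\zeta+1)\in A$ above $h(\zeta)$
and so large that, for every $c\in\mcG$,
\begin{equation}\label{fast}
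\begin{gathered}
\text{if some ordinal below $\delta$ dominates $h[c\cap(\zeta+1)]$,}\\
\text{then some ordinal below $h(\zeta+1)$ does.}
\end{gathered}
\end{equation}
This is possible because $|\mcG|\le\al_3<\cf(\delta)$.

The ordinal $\eta=\sup\ran h$ is below $\delta$ and has cofinality $\om_3$. So
the club $h^{-1}[C_\eta]$ includes an uncountable $c\in\mcG$, and $\eta$
dominates $h[c]$ by Lemma~\ref{construction}(a). Let
$\langle\zeta_i:i<\om_1\rangle$ list the first $\om_1$ elements of $c$ in
increasing order, and put
\[
\gamma_i=h(\zeta_i),\qquad \alpha_i=h(\zeta_i+1)\in A.
\]
By \eqref{fast}, some $\eta_i<\alpha_i$ dominates $\{\gamma_j:j\le i\}$. Since
$\eta_i<\alpha_i\le\gamma_{i+1}$, Proposition~\ref{increasing} provides $n_i$
with
\[
f_{\eta_i}(n_i)<f_{\alpha_i}(n_i)\le f_{\gamma_{i+1}}(n_i).
\]
Uncountably many $n_i$ have the same value $n$. If $j<i$ and $n_j=n_i=n$, then
\[
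f_{\alpha_j}(n)\le f_{\gamma_{j+1}}(n)<f_{\eta_i}(n)<f_{\alpha_i}(n).
\]
So the corresponding ordinals $f_{\alpha_i}(n)$ are pairwise distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\{y_\alpha:\alpha<\lambda\}$ be cofinal in $[\al_\om]^{\al_0}$. Then
\[
\mcF=\{y_\alpha\cup\ran f_\alpha:\alpha<\lambda\}
\]
is cofinal too. By Proposition~\ref{sparse}, a countable set includes at most
$\al_3$ members of $\mcF$.

It follows from this and \eqref{covn} that, for $3\le m<\om$, a set of size at
most $\al_m$ includes at most $\al_m\cdot\al_3=\al_m$ members of $\mcF$. If
$4\le\nu\le\om$, then every set of size less than $\al_\nu$ has size at most
$\al_m$ for some $m$ with $3\le m<\nu$. Such a set cannot include $\al_\nu$
members of $\mcF$. Hence $\mcF$ is $(\al_\nu,\al_\nu)$-sparse.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nt}]
We argue as in \cite{KMS}. Since $\mcF$ is cofinal, the sets
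$[\sigma]=\{z\in2^{\al_\om}:\sigma\subseteq z\}$, where $\sigma\colon F\to2$
and $F\in\mcF$, form a base of $(2^{\al_\om})_\delta$. If
$[\sigma]\subseteq[\tau]$, then $\tau$ is the restriction of $\sigma$ to a
member of $\mcF$ contained in the countable domain of $\sigma$. So $[\sigma]$
lies in at most $\al_3$ members of the base.
\end{proof}

\begin{remark}
This section uses only Lemma~\ref{construction}(a) and the conclusion of
Proposition~\ref{increasing}. A reader who prefers to quote \eqref{covpcf} may
skip both proofs in Section~2.2. Take an ultrafilter $U$ with
$\cf(\Pi/U)=\lambda$, and choose each $f_\alpha$ to satisfy (a) and to lie
$<_U$-above its predecessors. The present section is then the whole proof.
\end{remark}

\end{document}
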